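\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Av}{\operatorname*{\mathbb E}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{An infinite primitive completely normal basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all but finitely many finite fields $K$, one can
choose a primitive completely normal element in every finite extension
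of $K$ so that the chosen elements are mapped to one another by the
traces. For the remaining fields $K$, primitivity has to be waived in at
most finitely many extensions. This gives a primitive form of the
infinite normal basis theorems of Lenstra and Lundstr\"om. The
corresponding statement for norms also holds, whereas the statement for
traces and norms together fails over every finite field. The main step
shows that, in every sufficiently large finite field, the traces or the
norms of a primitive completely normal element to all proper
intermediate fields can be prescribed, subject only to the obvious
necessary conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $K$ be a finite field with $q$ elements, and let $L_n$ be its
extension of degree $n$ in a fixed algebraic closure $\overline K$. An
element of $L_n$ is \emph{primitive} if it generates $L_n^\times$, and
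\emph{normal} if its conjugates form a $K$-basis of $L_n$. It is
\emph{completely normal} if it generates a normal basis of $L_n/L_d$ for
every $d\mid n$.

Carlitz \cite{Carlitz} proved that primitive normal elements exist when
$q^n$ is large, and Lenstra and Schoof \cite{LenstraSchoof} proved that
they always exist. Completely normal elements always exist by a theorem
of Blessenohl and Johnsen \cite{BJ}. Morgan and Mullen \cite{MM}
conjectured the following common strengthening.

\begin{theorem}[Primitive completely normal basis theorem]\label{thm:MM}
Every $L_n$ contains a primitive completely normal element.
\end{theorem}

The case $n\le q$ is due to Garefalakis and Kapetanakis \cite{GK}, and
the case $n>q$ is settled in a recent preprint of Hellwig \cite{Hellwig}.

Normal bases also make sense in infinite degree. Let $L/K$ be an
algebraic extension with Galois group $G$, and write $C(G,K)$ for the
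module of locally constant functions $G\to K$. In Lenstra's infinite
normal basis theorem \cite{Lenstra}, the role of a normal basis is played
by a $G$-equivariant $K$-linear isomorphism $\varphi:C(G,K)\to L$. For an
open subgroup $H$, restricting $\varphi$ to the functions supported on
$H$ and extending scalars gives a map $\varphi^H:C(H,L^H)\to L$. We call
$\varphi$ a \emph{completely normal basis} of $L/K$ if all the maps
$\varphi^H$ are bijective.

\begin{theorem}[Infinite completely normal basis theorem]\label{thm:Lund}
The extension $L/K$ has a completely normal basis.
\end{theorem}

Lundstr\"om \cite[Theorem~3]{Lundstrom} proved this over arbitrary base
fields. Over finite fields it is equivalent to a result of Hachenberger
\cite[Theorem~26.4]{HachBook}.

If $1_H$ is the characteristic function of $H$, then $\varphi(1_H)$ is a
completely normal element of the finite field $L^H$. Can all these
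elements be primitive? Our main result says that they can, with at most
finitely many exceptional fields $L^H$ in all characteristics together.

\begin{theorem}[Infinite primitive completely normal basis theorem]
\label{thm:main}
There is an absolute, effectively computable constant $B$ with the
following property. Every algebraic extension $L$ of a finite field $K$
has a completely normal basis $\varphi$ such that $\varphi(1_H)$
generates $(L^H)^\times$ for every open subgroup $H$ with $|L^H|>B$. In
particular, if $|K|>B$, this holds for every open subgroup.
\end{theorem}

Let $\Tr_{n/d}$ and $\Nm_{n/d}$ be the trace and the norm from $L_n$ to
$L_d$. A family of elements $x_n\in L_n$, indexed by a divisor-closed set
of positive integers, is \emph{trace coherent} if $\Tr_{n/d}(x_n)=x_d$
whenever $d\mid n$. \emph{Norm coherence} is defined in the same way;
both notions are studied by Scheerhorn \cite{Scheerhorn}. For $q>B$,
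Theorem~\ref{thm:main} amounts to a trace-coherent family
$(x_n)_{n\ge1}$ of primitive completely normal elements. Norm coherence
of primitive elements is the compatibility condition imposed on Conway
polynomials, and it too can be combined with complete normality. The
constant $B$ is the same throughout.

\begin{theorem}\label{thm:norm}
For every $q$ there is a norm-coherent family $(x_n)_{n\geq1}$ of
primitive elements such that $x_n$ is completely normal whenever $q^n>B$.
For no $q$ is there a family $(x_n)_{n\ge1}$ of nonzero elements that is
both trace coherent and norm coherent.
\end{theorem}

The closest earlier results are those of Hachenberger
\cite{HachTowers,HachUniversal,HachPrimary}, in which $n$ runs through
the powers of a single prime $r$. For $r\ge7$ and every $q$, he obtains
in \cite{HachUniversal} a family of primitive completely normal elements
that is coherent in both senses. Theorems~\ref{thm:main}
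and~\ref{thm:norm} determine how much of this survives for the full
algebraic closure when $q>B$: one of the two coherence conditions has to
be given up, either one will do, and nothing else is lost.

Theorem~\ref{thm:main} does not follow from Theorem~\ref{thm:MM} by
passing to an inverse limit, because traces do not preserve primitivity.
We construct the families one element at a time. Given elements
$a_d\in L_d$ for the proper divisors $d$ of $n$, call $x\in L_n$ a
\emph{trace lift} of $(a_d)$ if $\Tr_{n/d}(x)=a_d$ for all these $d$, and
define \emph{norm lifts} likewise.

\begin{theorem}[Lifting theorem]\label{thm:lift}
Suppose that $q^n>B$, and let $(a_d)$ be a family indexed by the proper
divisors of $n$.
\begin{enumerate}
\item[\rm(i)] Let $(a_d)$ be trace coherent. It has a primitive trace
lift if and only if $n$ is odd or $a_{n/2}\ne0$. If all $a_d$ are normal,
it has a primitive normal trace lift. If all $a_d$ are completely normal,
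it has a primitive completely normal trace lift.
\item[\rm(ii)] Let $(a_d)$ be norm coherent, with all $a_d\ne0$. It has a
completely normal norm lift. If all $a_d$ are primitive, it has a
primitive completely normal norm lift.
\end{enumerate}
\end{theorem}

Cohen \cite{Cohen} treated primitive elements with one prescribed trace.
The problem of several traces was taken up by Reis and Ribas \cite{RR},
and it has been solved when $q$ is large in terms of $n$; see the
introduction of \cite{FPR}. Partial results are also known for primitive
normal elements with several prescribed traces \cite{MKB}, and for normal
elements with several prescribed norms \cite{FPR}.
Theorem~\ref{thm:lift} prescribes the values in all proper intermediate
fields at once and leaves out only finitely many pairs $(q,n)$.

The difficulty is that there are only about $q^{\phi(n)}$ lifts, where
$\phi$ is Euler's function. The Gauss sum method needs more than
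$q^{n/2}$ of them, so it fails for every even $n$. Moreover, $\phi(n)/n$
can be arbitrarily small. We prove cancellation in character sums over
these sets of lifts, uniformly in $n$ and for every $q$, including $q=2$.

We have not computed $B$, and the value given by the proof is very large.
Some restriction is needed in Theorem~\ref{thm:lift}, since
$\mathbb F_{64}$ has no primitive element of trace zero over
$\mathbb F_4$ \cite{Cohen}. We do not know whether one is needed in
Theorems~\ref{thm:main} and~\ref{thm:norm}. By
Theorem~\ref{thm:extension}, this is a finite problem.

Section~\ref{sec:preliminaries} describes the sets of lifts and the
linear conditions that define complete normality.
Section~\ref{sec:sums} contains the character sum estimates.
Theorem~\ref{thm:lift} is proved in Section~\ref{sec:finite}, and
Theorems~\ref{thm:main} and~\ref{thm:norm} in
Section~\ref{sec:infinite}. We use neither Theorem~\ref{thm:MM} nor any
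machine computation.

\section{Preliminaries}\label{sec:preliminaries}

We write $p$ for the characteristic of $K$ and $\sigma$ for the map
$x\mapsto x^q$. The letter $r$ always denotes a prime, $n'$ is the
largest divisor of $n$ prime to $p$, and $\Av$ denotes an average over a
finite set. For $p\nmid m$, let $o_m$ be the multiplicative order of $q$
modulo $m$. When $n$ is given, we put
\[
X=q^n,\qquad \theta=\phi(X-1)/(X-1).
\]
Constants implied by $\ll$ and $O$ are absolute and effectively
computable. Let $\tau(n)$ and $\omega(n)$ count the divisors and the
prime divisors of $n$. We use the standard estimates
$\tau(n)\ll n^{1/6}$ and
\[
\sum_{e\mid n}\frac1e\le\frac n{\phi(n)}\ll\log\log16n,
\qquad \omega(n)\ll\frac{\log n}{\log\log 16n}.
\]

\subsection{Coherent families}

Let $V_n\subseteq L_n$ and $T_n\subseteq L_n^\times$ be the intersections
of the kernels of the maps $\Tr_{n/d}$ and $\Nm_{n/d}$, respectively,
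over the proper divisors $d$ of $n$. In particular, $V_1=K$ and
$T_1=K^\times$. The next lemma is a form of the Chinese remainder
theorem; compare \cite{RR,MKB,FPR}.

\begin{lemma}\label{lem:fibres}
Let $(a_d)$ be indexed by the proper divisors of $n$.
\begin{enumerate}
\item[\rm(i)] If $(a_d)$ is trace coherent, its trace lifts form a coset
of $V_n$, and $|V_n|=q^{\phi(n)}$. If all $a_d$ are normal, so is some
lift.
\item[\rm(ii)] If $(a_d)$ is norm coherent and all $a_d\ne0$, its norm
lifts form a coset of $T_n$, and
$\frac14q^{\phi(n)}\le|T_n|\le4q^{\phi(n)}$. If all $a_d$ are primitive,
so are at least $\theta|T_n|$ of the lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A normal element of $L_n$ and its traces identify the
$K[\sigma]$-modules $L_d$, for $d\mid n$, with $K[t]/(t^d-1)$. Traces
become reduction maps, and normal elements become units. We have
$\gcd(t^d-1,t^e-1)=t^{\gcd(d,e)}-1$. Hence a coherent family is the same
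as a residue class modulo the least common multiple of the $t^d-1$, for
$d\mid n$ and $d<n$. By inclusion and exclusion, this multiple is
$(t^n-1)/\Phi_n(t)$, where $\Phi_n$ is the cyclotomic polynomial. Since
units lift along surjections of finite commutative rings, (i) follows.

(ii) A primitive element and its norms identify $L_d^\times$ with
$\mathbb Z/(q^d-1)$. The same argument applies with the modulus
$(X-1)/\Phi_n(q)$. Thus
\[
|T_n|=\Phi_n(q)=q^{\phi(n)}\prod_{d\mid n}(1-q^{-d})^{\mu(n/d)},
\]
and the bounds follow from $\prod_{d\ge1}(1-2^{-d})>\frac14$. Each unit
modulo $(X-1)/|T_n|$ lifts to the same number of units modulo $X-1$, and
this number is at least $\theta|T_n|$.
\end{proof}

\subsection{Resolvents}

By a \emph{pair} for $L_n$ we mean $(d,\zeta)$, where $d\mid n$,
$\zeta\in\overline K$ and $\zeta^{n/d}=1$. Its resolvent is the
$K$-linear map
\[
R^n_{d,\zeta}:L_n\to\overline K,\qquad
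R^n_{d,\zeta}(x)=\sum_{i=0}^{n/d-1}\zeta^i\sigma^{di}(x).
\]
If $\zeta$ has order $m$, we call $dm$ the \emph{conductor} of the pair,
and we call the pair \emph{essential} if $d\mid o_m$. If
$dm\mid e\mid n$, then
\begin{equation}\label{eq:descent}
R^n_{d,\zeta}=R^e_{d,\zeta}\circ\Tr_{n/e}.
\end{equation}
By \cite[Theorem~2.39]{LN}, an element $x$ generates a normal basis of
$L_n/L_d$ if and only if $R^n_{d,\zeta}(x)\neq0$ for all $\zeta$ with
$\zeta^{n/d}=1$. In particular, traces preserve complete normality.

The following reduction is due to Hellwig \cite{Hellwig}, who refined
earlier work of Hachenberger and Hackenberg. We include a short proof.

\begin{lemma}\label{lem:essential}
An element $x\in L_n$ is completely normal if and only if
$R^n_{d,\zeta}(x)\ne0$ for every essential pair $(d,\zeta)$.
\end{lemma}

\begin{proof}
Suppose that $R^n_{d,\zeta}(x)=0$, with $d$ minimal. We show that the
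pair is essential. Let $o$ be the degree of $\zeta$ over $K$, and put
$g=\gcd(d,o)$. The elements $\rho(u)=R^n_{d,\zeta}(\sigma^ux)$ satisfy
$\rho(u+d)=\zeta^{-1}\rho(u)$ and $\rho(u+o)=\rho(u)^{q^o}$. Hence $\rho$
vanishes on $g\mathbb Z$. Choose $\xi\in\overline K$ with
$\xi^{d/g}=\zeta$. Then $(g,\xi)$ is a pair, and
$R^n_{g,\xi}(x)=\sum_{0\le j<d/g}\xi^j\rho(gj)=0$. Therefore $g=d$.
\end{proof}

Let $M_n$ be the number of distinct kernels of resolvents of essential
pairs for $L_n$. Since
$R^n_{d,\zeta}(x)^{q^d}=\zeta^{-q^d}R^n_{d,\zeta^{q^d}}(x)$, the
essential pairs with given $d$ and $m$ have at most
\begin{equation}\label{eq:orbits}
\phi(m)\,d/o_m
\end{equation}
distinct kernels. The bound $M_n\le n$ of \cite{Hellwig} is not enough
for our purpose.

\begin{lemma}\label{lem:count}
If $X\ge16$, then $M_n\ll(\log X)(\log\log X)^{-1/4}$.
\end{lemma}

\begin{proof}
Fix a divisor $e$ of $n$ that is the conductor of an essential pair, and
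put $h=o_{e'}$. Suppose that $e=dm$, with $p\nmid m$ and $d\mid o_m$.
Then $d\mid o_m\mid h$, so there are at most $\tau(h)$ choices of
$(d,m)$. The kernel of $(\mathbb Z/e')^\times\to(\mathbb Z/m)^\times$ has
order at most $d$, so $h\le do_m\le o_m^2$. Also
$2e\le2o_mq^{o_m}\le q^{2h}$. By \eqref{eq:orbits}, the number of kernels
coming from conductor $e$ is at most
\[
e\,\tau(h)h^{-1/2}\ll e\,h^{-1/3}\ll e\,(\log q/\log2e)^{1/3}.
\]
Summing separately over the divisors $e<\sqrt n$ and $e\ge\sqrt n$, we
obtain
\[
M_n\ll n(\log q)^{1/3}(\log2n)^{-1/4}
\ll(\log X)(\log q\cdot\log2n)^{-1/4}.
\]
Finally, $\log\log X=\log n+\log\log q\ll\log q\cdot\log 2n$.
\end{proof}

\subsection{Weights}

Multiplicative characters of $L_n$ are extended by $\chi(0)=0$. By
Vinogradov's formula (see \cite{LenstraSchoof}), the characteristic
function of the primitive elements is
\begin{equation}\label{eq:vinogradov}
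P=\theta\sum_\chi c_\chi\chi,\qquad c_1=1,\qquad
\sum_\chi|c_\chi|=2^{\omega(X-1)},
\end{equation}
where $c_\chi=\mu(j)/\phi(j)$ if $\chi$ has order $j$. For complete
normality we replace the characteristic function by a square, as in
Selberg's sieve. One completely normal element is then all that we need;
no density estimate is required.

\begin{lemma}\label{lem:weight}
Let $A$ be an additive subgroup of $L_n$, and let $a\in L_n$ be
completely normal. There is a nonnegative function
$w=\sum_\psi b_\psi\psi$ on $L_n$, where $\psi$ runs through the additive
characters, such that
\[
\sum_\psi|b_\psi|\le2^{M_n},\qquad \Av_{x\in a+A}w(x)=1,
\]
and every $x\in a+A$ with $w(x)\ne0$ is completely normal. The same holds
with ``normal'' in place of ``completely normal''.
\end{lemma}

\begin{proof}
For each of the $M_n$ kernels, choose an additive character $\psi$ that
is trivial on it and has $\psi(a)\ne1$. Let $f$ be the product of the
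functions $1-\psi$. Then $f(a)\ne0$, and by Lemma~\ref{lem:essential},
$f$ vanishes at every element that is not completely normal. Characters
that agree on $A$ are proportional on $a+A$. On this coset we can
therefore write $f=\sum_{j=1}^Ju_j\psi_j$, where $J\le2^{M_n}$ and the
$\psi_j$ have distinct restrictions to $A$. Put
\[
w=\Bigl|\sum_ju_j\psi_j\Bigr|^2\Big/\sum_j|u_j|^2 .
\]
The average is $1$ by orthogonality, and the Cauchy--Schwarz inequality
gives $\sum|b_\psi|\le J$. For normal elements, use only the pairs
$(1,\zeta)$, all of which are essential.
\end{proof}

\section{Character sums}\label{sec:sums}

Call $a\in L_n$ \emph{admissible} if $n$ is odd or
$\Tr_{n/(n/2)}(a)\ne0$. Put $\kappa(n)=\prod_{r\mid n}\kappa_r$, where
$\kappa_2=\frac12$ and $\kappa_r=1-2/r$ for odd $r$. The identity
$1-2/r=(1-1/r)^2(1-(r-1)^{-2})$ gives
\begin{equation}\label{eq:kappa}
\tfrac12\bigl(\phi(n)/n\bigr)^2\le\kappa(n)\le\phi(n)/n .
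\end{equation}
Let $\Delta(q,n)$ be the largest of the numbers
\begin{align}
&\Bigl|\Av_{x\in a+V_n}\chi(x)\psi(x)\Bigr|,
&&\text{with $a$ admissible and $\chi\ne1$},\label{eq:sumV}\\
&\Bigl|\Av_{x\in aT_n}\chi(x)\psi(x)\Bigr|,
&&\text{with $a\ne0$ and $\psi\ne1$},\label{eq:sumT}
\end{align}
where $\chi$ and $\psi$ are a multiplicative and an additive character of
$L_n$. This section is devoted to the following estimate.

\begin{theorem}\label{thm:sums}
For all $q$ and $n$, we have $\Delta(q,n)\ll X^{-\kappa(n)^2/8}$.
\end{theorem}

For squarefree $n$, the conjugates of $x$ become independent coordinates
over $\overline K$, as in Katz \cite{Katz89}. Our sums then become
iterated convolutions, with one step for each prime $r\mid n$. We show
that the step for an odd prime $r$ retains the cancellation of $r-2$ of
its $r$ factors. This proves the theorem when $q$ is large in terms of
$n$. (The use of vanishing cohomology and Betti number bounds for short
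character sums over a large field follows Sawin and Shusterman
\cite{SS}.) We then reach all $q$ by enlarging the base field.

\subsection{The split case}

Let $N$ be squarefree, and index the coordinates of $\mathbb A^N$ by
$\mathbb Z/N$. A \emph{line} is a coset of a subgroup of prime order in
$\mathbb Z/N$. Define $\bV_N\subseteq\mathbb A^N$ by requiring the sum of
the coordinates along every line to be $0$. Define
$\bT_N\subseteq\mathbb G_m^N$ by requiring their product along every line
to be $1$. If $N=N_1r$, then
$\mathbb Z/N\cong\mathbb Z/N_1\times\mathbb Z/r$ gives
\begin{equation}\label{eq:recursion}
\begin{aligned}
\bV_N&=\{(v_1,\dots,v_r)\in\bV_{N_1}^r: v_1+\dots+v_r=0\},\\
\bT_N&=\{(t_1,\dots,t_r)\in\bT_{N_1}^r: t_1\cdots t_r=1\}.
\end{aligned}
\end{equation}
Thus $\bV_N$ is a vector space and $\bT_N$ a split torus, both of
dimension $\phi(N)$. Put $s(N)=N\kappa(N)$. Then $s(1)=s(2)=1$, and
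$s(N_1r)=(r-2)s(N_1)$ for odd $r$.

Sheaves are constructible $\overline{\mathbb Q}_\ell$-sheaves, for a
prime $\ell\ne p$, and cohomology is taken over $\overline K$. Let $\cL$
be the Artin--Schreier sheaf of a nontrivial additive character $\psi_0$
of $K$. We write $\cL(f)$ for its pullback by a function $f$, and
similarly for other sheaves on $\mathbb A^1$. For a sheaf $\cF$ on a
vector space $\bW$ of dimension $h$, consider the complex
\[
\widehat\cF=R\mathrm{pr}_{2!}
\bigl(\mathrm{pr}_1^*\cF\otimes\cL(\xi(v))\bigr),
\qquad (v,\xi)\in\bW\times\bW^*,
\]
on the dual space $\bW^*$. The Fourier--Deligne transform is exact for
the perverse $t$-structure \cite{KatzLaumon},
\cite[Th\'eor\`eme~1.3.2.3]{Laumon}. Since $\cF[h]$ lies in
${}^pD^{\le0}$, so does $\widehat\cF[2h]$. This means that
\begin{equation}\label{eq:perverse}
\dim\operatorname{supp}\cH^{2h-e}(\widehat\cF)\le e
\qquad\text{for all } e.
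\end{equation}

\begin{lemma}\label{lem:vanishing}
For $i\in\mathbb Z/N$, let $\mathcal K_i$ be a nontrivial Kummer sheaf on
$\mathbb G_m$, extended by zero to $\mathbb A^1$, and let
$\alpha_i\in\overline K$. If $N$ is even, assume that
$\alpha_i+\alpha_{i+N/2}\ne0$ for all $i$. Let $\lambda$ be any linear
form on $\mathbb A^N$ over $\overline K$, and put
\[
\cF=\cL(\lambda(v))\otimes\bigotimes_i\mathcal K_i(\alpha_i+v_i).
\]
Then $H^j_c(\bV_N,\cF)=0$ for $j>2\phi(N)-s(N)$.
\end{lemma}

\begin{proof}
If $N\le2$, then $\bV_N$ is the affine line with coordinate $v_0$.
Exactly one factor of $\cF$ is ramified at $v_0=-\alpha_0$. Hence $\cF$
is the extension by zero of a nontrivial lisse sheaf of rank one, and
$H^2_c=0$.

Now let $N=N_1r$ with $r$ odd, and assume the lemma for $N_1$. Put
$\bW=\bV_{N_1}$, $h=\phi(N_1)$ and $s=s(N_1)$. Under
\eqref{eq:recursion}, $\cF$ is the restriction of
$\cF_1\boxtimes\dots\boxtimes\cF_r$, where each $\cF_i$ is a sheaf on
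$\bW$ satisfying the hypotheses of the lemma. We compute the cohomology
of
\[
(\cF_1\boxtimes\dots\boxtimes\cF_r)\otimes\cL(\xi(v_1+\dots+v_r))
\quad\text{on }\bW^r\times\bW^*
\]
in two ways. Projection to $\bW^r$ and orthogonality give the left side
below, while projection to $\bW^*$ and the K\"unneth formula give the
right side:
\begin{equation}\label{eq:convolution}
H^j_c(\bV_N,\cF)\cong
H_c^{j+2h}\bigl(\bW^*,\widehat\cF_1\otimes\dots\otimes\widehat\cF_r\bigr).
\end{equation}

The stalk of $\widehat\cF_i$ at $\xi\in\bW^*(\overline K)$ is
$R\Gamma_c(\bW,\cF_i\otimes\cL(\xi))$. The induction hypothesis allows
any linear form, so $\cH^{2h-e}(\widehat\cF_i)=0$ for $e<s$. The
cohomology sheaves of the tensor product in \eqref{eq:convolution} are
therefore direct sums of sheaves
$\bigotimes_i\cH^{2h-e_i}(\widehat\cF_i)$ with all $e_i\ge s$. By
\eqref{eq:perverse}, such a sheaf has support of dimension at most
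$\min(e_1,e_2)$. In the hypercohomology spectral sequence it contributes
only to total degrees at most
\[
2\min(e_1,e_2)+\sum_{i=1}^r(2h-e_i)\le2rh-(r-2)s .
\]
Thus \eqref{eq:convolution} vanishes for
$j>2(r-1)h-(r-2)s=2\phi(N)-s(N)$.
\end{proof}

For the torus, an elementary form of the same induction suffices. Let
$|b|$ denote the number of nonzero coordinates of a vector $b$.

\begin{lemma}\label{lem:torus}
Let $k$ be a field with $z$ elements and $\psi_k$ a nontrivial additive
character of $k$. Put $\varepsilon=\min(1,4/\sqrt z)$. For every
$b\in k^N$ and every character $\eta$ of $\bT_N(k)$,
\[
\Bigl|\Av_{t\in\bT_N(k)}\eta(t)\psi_k(b\cdot t)\Bigr|
\le\varepsilon^{\kappa(N)|b|}.
\]
\end{lemma}

\begin{proof}
We may assume that $b\ne0$. If $N\le2$, then $\kappa(N)|b|\le1$, and we
have a Gauss sum or a twisted Kloosterman sum. Weil's bound (see
\cite{SGA}) shows that the average is at most
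$2\sqrt z/(z-1)\le4/\sqrt z$ in absolute value.

Let $N=N_1r$ with $r$ odd, put $A=\bT_{N_1}(k)$, and write
$b=(b_1,\dots,b_r)$. After extending $\eta$ to $A^r$, the summand has the
form $\prod_if_i(t_i)$, where $f_i(u)=\eta_i(u)\psi_k(b_i\cdot u)$. For a
character $\xi$ of $A$, put $\widehat f_i(\xi)=\Av_{u\in A}f_i(u)\xi(u)$.
By \eqref{eq:recursion}, the average in the lemma equals
$\sum_\xi\prod_i\widehat f_i(\xi)$. Since
$\sum_\xi|\widehat f_i(\xi)|^2=1$, H\"older's inequality and induction
bound it by
\[
\prod_i\Bigl(\sum_\xi|\widehat f_i(\xi)|^r\Bigr)^{1/r}
\le\prod_i\max_\xi|\widehat f_i(\xi)|^{1-2/r}
\le\prod_i\varepsilon^{(1-2/r)\kappa(N_1)|b_i|}
=\varepsilon^{\kappa(N)|b|}.\qedhere
\]
\end{proof}

\subsection{Large base fields}

\begin{proposition}\label{prop:large}
If $N$ is squarefree, then
$\Delta(q,N)\le(2N)^{8N}q^{-N\kappa(N)^2/4}$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa(N)$. Regard $L_N$ as the set of $K$-points of an
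$N$-dimensional affine space. The $K$-linear maps $\sigma^i$, for
$i\in\mathbb Z/N$, form a system of linear coordinates on this space over
$L_N$. In these coordinates, $V_N\otimes_K\overline K$ is $\bV_N$, and
$T_N$ is contained in $\bT_N$.

Case 1: the averages \eqref{eq:sumV}. Let $\mathbf G$ be the Weil
restriction of $\mathbb G_m$ from $L_N$ to $K$. It is the open subset
$\mathbb G_m^N$ in our coordinates. The Lang isogeny attaches to $\chi$ a
lisse sheaf of rank one and finite order on $\mathbf G$, with trace
function $\chi$ \cite[\S1]{SGA}. The norm
$\mathbf G(L_N)\to\mathbf G(K)$ is $(y_i)\mapsto\prod_i\sigma^{-i}(y_i)$.
Over $L_N$, the sheaf is therefore the exterior product of the Kummer
sheaves of the nontrivial characters $\chi\circ\sigma^{-i}$. Also,
$\psi=\psi_0\circ\lambda$ for a $K$-linear form $\lambda$.

By the Grothendieck trace formula, $\sum_{x\in a+V_N}\chi(x)\psi(x)$ is
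thus an alternating sum of traces of Frobenius on spaces isomorphic to
the $H^j_c(\bV_N,\cF)$ of Lemma~\ref{lem:vanishing}, with
$\alpha_i=\sigma^i(a)$. The hypothesis on the $\alpha_i$ holds because
$a$ is admissible. By Deligne \cite[Corollaire~3.3.4]{Deligne}, the
eigenvalues in degree $j$ have absolute value at most $q^{j/2}$.

It remains to bound the dimensions. The subspace $\bV_N$ of $\mathbb A^N$
is defined by at most $N$ linear equations, and $\cF$ is a product of one
Artin--Schreier sheaf and $N$ Kummer sheaves, each pulled back by a
polynomial of degree at most one. For such data, Katz's bound
\cite[Theorem~12]{Katz01} gives
\[
\sum_j\dim H^j_c(\bV_N,\cF)\le3(2N+4)^{2N}\le(2N)^{8N}.
\]
Hence \eqref{eq:sumV} is at most $(2N)^{8N}q^{-N\kappa/2}$, which
suffices.

Case 2: the averages \eqref{eq:sumT}. For $N=1$ these are normalized
Gauss sums, so let $N>1$. Then $\bT_N$ is closed in $\mathbb A^N$. Put
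$\nu=\lceil1/\kappa\rceil$, and let $Y\subseteq\mathbb A^{2\nu N}$ be the
closed subset of $\bT_N^{2\nu}$ given by
\[
t_1+\dots+t_\nu=t_{\nu+1}+\dots+t_{2\nu}.
\]
Put $D=2\nu\phi(N)-N$. For every finite extension $k$ of $K$, with $z$
elements, orthogonality and Lemma~\ref{lem:torus} give
\[
|Y(k)|=z^{-N}\sum_{b\in k^N}
\Bigl|\sum_{t\in\bT_N(k)}\psi_k(b\cdot t)\Bigr|^{2\nu}
\le z^D\sum_{b\in k^N}\varepsilon^{2|b|}\le17^Nz^D .
\]
By the Lang--Weil estimate \cite{LangWeil}, $\dim Y\le D$.

We use B\'ezout's inequality in the following form
\cite[Proposition~2.3]{HS}. Let $\deg Z$ be the sum of the degrees of the
irreducible components of an affine algebraic set $Z$. Then the
intersection of $Z$ with any number of hypersurfaces of degree at most
$e$ has degree at most $e^{\dim Z}\deg Z$. First, this gives
$\deg Y\le N^{2\nu N}$. Next, the subset $L_N^{2\nu}$ of our affine space
is cut out by equations of degree $q$. So the number $J$ of points of $Y$
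in $T_N^{2\nu}$ satisfies $J\le N^{2\nu N}q^D$.

Put $S(c)=\sum_{t\in T_N}\chi(t)\psi(ct)$ for $c\in L_N$. The absolute
value of $S$ is constant on $aT_N$. The classical moment argument for
sums over subgroups now gives
\[
|T_N|\,|S(a)|^{2\nu}\le\sum_{c\in L_N}|S(c)|^{2\nu}\le q^NJ
\le N^{2\nu N}q^{2\nu\phi(N)}.
\]
By Lemma~\ref{lem:fibres}(ii), the average \eqref{eq:sumT}, which equals
$|S(a)|/|T_N|$, is at most $8N^Nq^{-\phi(N)/(2\nu)}$. Since
$\phi(N)\ge\kappa N$ and $\nu\le2/\kappa$, this proves the assertion.
\end{proof}

\subsection{Arbitrary base fields}

The condition that a large prime $r$ imposes on $V_n$ or $T_n$ can be
dropped at a cost of about $X^{1/r}$. What remains is defined over a much
larger base field.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Let $\Pi$ be a set of prime divisors of $n$, and let $N$ be the product
of the other prime divisors. Let $V'$ and $T'$ be the groups $V_N$ and
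$T_N$ formed for the extension $L_n/L_{n/N}$. Then $V_n\subseteq V'$ and
$T_n\subseteq T'$. Put $\beta=\sum_{r\in\Pi}1/r$. Since
$\phi(N)/N-\phi(n)/n\le\beta$, Lemma~\ref{lem:fibres} shows that both
indices are at most $16X^\beta$.

Detect $V_n$ in $V'$ by the characters of $V'/V_n$, extended to $L_n$.
This writes the average in \eqref{eq:sumV} as a sum of $[V':V_n]$
averages over $a+V'$, with coefficients of absolute value one and with
the same $\chi$. Similarly, the average in \eqref{eq:sumT} becomes a sum
of $[T':T_n]$ averages over $aT'$ with the same $\psi$. If $2\notin\Pi$,
admissibility has the same meaning for both base fields. In that case,
Proposition~\ref{prop:large} gives
\begin{equation}\label{eq:enlarge}
\Delta(q,n)\le16X^\beta\Delta(q^{n/N},N)
\le16(2N)^{8N}X^{\beta-\kappa(N)^2/4}.
\end{equation}

If all prime factors of $N$ are less than $y$, then
$\kappa(N)\gg(\log y)^{-2}$, by \eqref{eq:kappa} and Mertens' theorem. We
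can therefore fix an absolute constant $y_0\ge2$ such that
$26/y\le\kappa(N)^2/8$ for all $y>y_0$ and all such $N$. Among the prime
divisors of $n$ exceeding $y_0$, let $\Pi$ consist of the two largest, or
of all of them if there are fewer than two. If $\Pi\ne\varnothing$, put
$y=\min\Pi$. Then $\beta\le2/y$, and all prime factors of $N$ are less
than $y$.

If $|\Pi|\le1$, then $N$ has no prime factor above $y_0$. Hence
$(2N)^{8N}\ll1$, and also $\beta\le\kappa(N)^2/8$. If $|\Pi|=2$, then
$N\le n/y^2$, and $N\le4^y$ by Chebyshev's bound. Hence
$(2N)^{8N}\le\exp(16n/y)\le X^{24/y}$. In both cases, \eqref{eq:enlarge}
gives $\Delta(q,n)\ll X^{-\kappa(N)^2/8}$. Finally,
$\kappa(N)\ge\kappa(n)$.
\end{proof}

\section{Finite extensions}\label{sec:finite}

To apply Lemma~\ref{lem:weight} to a set of trace lifts, we have to find
one completely normal element in it. Over an infinite base field and for
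a single trace, this is done with the Zariski topology in
\cite[Theorem~22]{Lundstrom}. Here we count.

\begin{lemma}\label{lem:rank}
Let $(d,\zeta)$ be a pair of conductor $n=dm$. On any coset of $V_n$, the
proportion of zeros of $R^n_{d,\zeta}$ is at most $q^{-o_m}$.
\end{lemma}

\begin{proof}
Write $R=R^n_{d,\zeta}$. Since $R\sigma^d=\zeta^{-1}R$, the image
$R(V_n)$ is a vector space over $K(\zeta)$, a field with $q^{o_m}$
elements. It suffices to show that this image is nonzero.

Put $g(t)=\sum_{i<m}\zeta^it^{di}$ and $h(t)=\prod_{r\mid n}(t^{n/r}-1)$.
Then $h(\sigma)L_n\subseteq V_n$. If $R(V_n)=0$, the linear independence
of the automorphisms of $L_n$ shows that $t^n-1$ divides $gh$. Choose
$\xi\in\overline K$ of order $n'$ with $\xi^d=\zeta^{-1}$. Then
$g(\xi)=m\ne0$, and $\xi^{n/r}\ne1$ for every prime divisor $r\ne p$ of
$n$. Thus $gh$ vanishes at $\xi$ to order $0$ if $p\nmid n$, and to order
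$n/(pn')$ otherwise. But $t^n-1$ vanishes there to order $n/n'$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:CNlift}
If $X$ exceeds an absolute, effectively computable constant, then every
trace-coherent family of completely normal elements indexed by the proper
divisors of $n$ has a completely normal trace lift.
\end{proposition}

\begin{proof}
By \eqref{eq:descent}, no resolvent of conductor less than $n$ vanishes
at a lift. Let $\mathcal M$ be the set of divisors $m$ of $n'$ such that
$d_m=n/m$ divides $o_m$. By Lemmas~\ref{lem:fibres}, \ref{lem:essential}
and~\ref{lem:rank}, together with \eqref{eq:orbits}, it suffices to prove
that
\[
U=\sum_{m\in\mathcal M}\frac{d_m}{o_m}\,\frac{\phi(m)}{q^{o_m}}<1 .
\]
We may assume that $\mathcal M\ne\varnothing$. Let $o$ be the least value
of $o_m$ on $\mathcal M$, and put $Q=q^o$. Then $n\mid o(Q-1)$. In
particular $X\le Q^Q$, so $Q$ is large.

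Case 1: $n=o(Q-1)$ and $Q-1$ is prime. Then $Q$ is a power of $2$ with
prime exponent, so $o$ is $1$ or a prime. If $m\mid o$, then
$d_m\ge Q-1>o\ge o_m$. Hence $\mathcal M\subseteq\{Q-1,n\}$. The term
with $m=Q-1$ is $(Q-2)/Q$. If $n\in\mathcal M$ and $n\ne Q-1$, then $o_n$
is a proper multiple of $o$, and the term with $m=n$ is at most
$n/(2oQ^2)<1/Q$. Thus $U<1$.

Case 2: otherwise. Consider first the terms with $o_m=o$. For these,
$m\mid Q-1$, and $d_m/o_m\le\frac12$ unless $m=n/o$. If $m=n/o$ occurs
among them, then it is a proper divisor of $Q-1$ or it is composite, so
$\phi(m)\le Q-1-\sqrt{Q-1}$. As $\sum_{m\mid Q-1}\phi(m)=Q-1$, these
terms have sum at most $1-\sqrt{Q-1}/(2Q)$.

Next, let $j>o$. Every $m\in\mathcal M$ with $o_m=j$ divides
$\gcd(o(Q-1),q^j-1)$, which is at most $oq^{\gcd(o,j)}$. These terms
therefore have sum at most $oq^{\gcd(o,j)-j}$. This is at most $o/Q$ for
$j\le2o$, because $\gcd(o,j)\le j-o$. For $j>2o$ it is at most
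$oq^{o-j}$. Summing over $j$, we find
\[
U\le1-\frac{\sqrt{Q-1}}{2Q}+\frac{o^2+o}{Q}.
\]
Since $o\le\log_2Q$, the right side is less than $1$ for large $Q$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:lift}}

Write $\Delta=\Delta(q,n)$ and $W=2^{M_n+\omega(X-1)}$, and let $X$ be
large. Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:W}
\log W\ll(\log X)(\log\log X)^{-1/4}.
\end{equation}
Since $n\le\log_2X$, the lower bound in \eqref{eq:kappa} gives
$\kappa(n)^2\gg(\log\log\log X)^{-4}$. By Theorem~\ref{thm:sums},
$W\Delta\to0$ as $X\to\infty$, uniformly in $q$ and $n$. We choose $B$ so
that, for $X>B$, we have $W\Delta<\frac12$ and
Proposition~\ref{prop:CNlift} applies.

(i) If $n$ is even and $a_{n/2}=0$, then a nonzero lift $x$ satisfies
$\sigma^{n/2}(x)=-x$. Its order divides $2(q^{n/2}-1)<X-1$, so it is not
primitive. In all other cases, the lifts form a coset $a+V_n$ of
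admissible elements. This includes the cases where the $a_d$ are normal.

For the first assertion, put $w=1$. For the second and third, choose $a$
normal or completely normal, by Lemma~\ref{lem:fibres}(i) or
Proposition~\ref{prop:CNlift}, and take $w$ from Lemma~\ref{lem:weight}
with $A=V_n$. We expand $wP$ using \eqref{eq:vinogradov}. The trivial
character $\chi$ contributes $\theta$ to the average over $a+V_n$, unless
$w=1$ and $0\in a+V_n$. In that case it contributes at least $\theta/2$.
The remaining terms are bounded by \eqref{eq:sumV}. Hence
\[
\Av_{x\in a+V_n}w(x)P(x)\ge\theta\bigl(\tfrac12-W\Delta\bigr)>0 .
\]
Any lift $x$ with $w(x)P(x)>0$ has the required properties.

(ii) The lifts form a coset $aT_n$. The field $L_n$ has a completely
normal element \cite{BJ}, so we can take $w$ from Lemma~\ref{lem:weight}
with $A=L_n$. The trivial additive character then has coefficient $1$ in
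$w$, and \eqref{eq:sumT} gives $\Av_{x\in aT_n}w(x)\ge1-W\Delta>0$. This
yields a completely normal lift. If all $a_d$ are primitive, then
$\Av_{x\in aT_n}P(x)\ge\theta$ by Lemma~\ref{lem:fibres}(ii). Expanding
$w$, and applying \eqref{eq:vinogradov} and \eqref{eq:sumT} to the terms
with $\psi\ne1$, we obtain
\[
\Av_{x\in aT_n}w(x)P(x)\ge\theta(1-W\Delta)>0 .
\]
This yields a primitive completely normal lift. \qed

\section{Infinite extensions}\label{sec:infinite}

Let $D_0$ be the set of all $n$ with $q^n\le B$. It is finite and
divisor-closed, and it is empty if $q>B$. Outside $D_0$, no choice ever
has to be revised.

\begin{theorem}\label{thm:extension}
Let $D$ be a divisor-closed set of positive integers containing $D_0$.
Let $(x_n)_{n\in D}$ be a trace-coherent family of completely normal
elements, or a norm-coherent family of primitive elements. Then it
extends to a family $(x_n)_{n\ge1}$, coherent in the same sense, in which
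$x_n$ is primitive and completely normal for every $n\notin D$.
\end{theorem}

\begin{proof}
Treat the integers $n\notin D$ in increasing order. When $n$ is reached,
$x_d$ has been defined for every proper divisor $d$ of $n$, and for no
multiple $d$ of $n$. Since $q^n>B$, Theorem~\ref{thm:lift} provides a
primitive completely normal lift $x_n$, and the enlarged family is
coherent.
\end{proof}

The two kinds of coherence already conflict in degree six.

\begin{proposition}\label{prop:six}
No family $(x_1,x_2,x_3,x_6)$ of nonzero elements is both trace coherent
and norm coherent.
\end{proposition}

\begin{proof}
Suppose that there is one, and put $y=x_6$. The characteristic
polynomials of $y$ over $L_3$ and of $x_2$ over $K$ give
\[
y^2=x_3(y-1),\qquad x_2^2=x_1(x_2-1).
\]
Applying $\Nm_{6/2}$ to the first equation gives
$x_2^2=x_1\Nm_{6/2}(y-1)$. Therefore
\[
x_2-1=\Nm_{6/2}(y-1)=x_2-x_2\Tr_{6/2}(y^{-1})+x_2-1,
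\]
so $\Tr_{6/2}(y^{-1})=1$. We also have $\Tr_{6/3}(y^{-1})=x_3/x_3=1$.
Computing $\Tr_{6/1}(y^{-1})$ through $L_2$ and through $L_3$ now gives
$2=3$ in $K$.
\end{proof}

\begin{remark}
The conflict disappears for thin sets of primes, which may be infinite.
Let $S$ be a set of primes with $\prod_{r\in S}(1-1/r)>\frac34$, and let
$q$ be large in terms of $S$. Then the integers $n$ whose prime factors
lie in $S$ carry a family of primitive completely normal elements that is
coherent in both senses.

Indeed, suppose that the elements at the proper divisors of $n$ have been
chosen, with trace lifts $a+V_n$ and norm lifts $bT_n$. Let $w$ be the
weight for complete normality from the proof of
Theorem~\ref{thm:lift}(i). Let $P'$ be the product of $P$ and the
characteristic function of $bT_n$. In the expansion of $P'$ into
multiplicative characters, the trivial character has coefficient at least
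$\theta|T_n|/X$, and the absolute values of the coefficients have sum at
most $\theta2^{\omega(X-1)}$. Gauss sums bound \eqref{eq:sumV} by
$X^{1/2}/|V_n|$. So $wP'$ has positive average on $a+V_n$ if
$|V_n||T_n|>WX^{3/2}$. This holds by Lemma~\ref{lem:fibres} and
\eqref{eq:W}.
\end{remark}

\subsubsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:norm}}

Let $n_0$ be a common multiple of the elements of $D_0$.

By \cite{BJ}, the field $L_{n_0}$ has a completely normal element. Its
traces form a trace-coherent family of completely normal elements on
$D_0$. By Theorem~\ref{thm:extension}, this extends to such a family
$(x_n)_{n\ge1}$ with $x_n$ primitive whenever $q^n>B$. Embed $L$ in
$\overline K$. The fixed fields of the open subgroups $H$ of $G$ are the
fields $L_n$ contained in $L$. By \cite[Proposition~23]{Lundstrom}, the
map $\varphi\mapsto(\varphi(1_H))_H$ is a bijection from the completely
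normal bases of $L/K$ onto the trace-coherent families of completely
normal elements of these fields. The basis corresponding to our family
proves Theorem~\ref{thm:main}.

The norms of a primitive element of $L_{n_0}$ form a norm-coherent family
of primitive elements on $D_0$. Extending it by
Theorem~\ref{thm:extension} proves the first assertion of
Theorem~\ref{thm:norm}. The second follows from
Proposition~\ref{prop:six}. \qed

\end{document}
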